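# A short proof of the null asymptotics of the Liu-Singh-tuple by swapping observations

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Liu-Singh-statistic compares two samples by means of depth ranks. Gnettner, Kirch and Nieto-Reyes (2024) derived the joint null limit of the two statistics obtained from the two labellings of the samples, together with a contraction rate for their sum. We give a short, self-contained proof of both results. It rests on one symmetry: unless two pairs of observations are both nearly tied, swapping the members of a suitable pair reverses the sign of the product of their ranking errors. The proof yields a finite sample bound, requires no balance between the sample sizes and gives the limit under weaker assumptions.

## 1. Introduction

Rank tests for the two-sample problem need an ordering of the observations. For multivariate or functional data, a statistical depth function supplies one. If the depth could be evaluated at the true distribution, the resulting rank sum would be an ordinary Mann-Whitney statistic [7]. Liu and Singh [6] evaluate it at the empirical distribution of one sample. That sample then defines the ordering and is also ranked by it, and this double use is the main obstacle for the asymptotic theory.

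Liu and Singh obtained the null limit in special cases, and Zuo and He [12] stated it for general depths. Gnettner, Kirch and Nieto-Reyes [4] noticed that the step of [12] which deals with the double use, Lemma 1 (ii), had been left unproved. They introduced a stability assumption and established the joint limit for both labellings [4, Theorem 2.3]. Their theorem justifies the symmetric tests of [4], of Shi, Zhang and Fu [10] and of Shen et al. [9].

Gao et al. [3] revisit the problem under other conditions. Their Theorem 1, like that of [12], has no stability assumption, and Example 3.3 below shows that its conditions do not by themselves imply the limit. Their Theorem 2 assumes that the ranking errors of disjoint pairs are conditionally centred and independent, whereas controlling the dependence between these errors is the task here. To our knowledge, the proof in [4] is the only complete one of the theorem in its general form.

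### 1.1. Main contributions

**A shorter proof** We reprove Theorem 2.3 and Corollary 2.5 of [4] with the same rate and for the full range of the Hölder exponent. The whole remainder is controlled by one elementary inequality, Proposition 2.3, which follows from a swap and a count of indices. The only limit theorem required is Lindeberg's central limit theorem.

**Weaker assumptions** The sample sizes may grow at unrelated speeds. For the limit distribution, Hölder-continuity can be replaced by continuity, and the uniform convergence rate of the depth by consistency at a random point.

Several ingredients are borrowed. The approximation by the Mann-Whitney statistic and the deletion of one or two observations are taken from [4]. Deleting two observations to bound the second moment of a leave-one-out average goes back to Rogers and Wagner [8] and Devroye and Wagner [2]; see Bayle et al. [1] for central limit theorems based on stability. Exchanging observations between two samples is the classical symmetrisation device of [11]. Our contribution is to apply it to single comparisons, where it gives an exact cancellation outside an event whose probability is precisely what the assumptions of [4] control.

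### 1.2. Organisation of the material

Section 2 contains the assumptions, the limit theorem and the finite sample bound. Section 3 examines which assumptions can be relaxed, and Section 4 concludes. The complete proof of the main result is in Appendix A. It does not depend on Section 3, whose proofs are in Appendix B.

## 2. Null asymptotics of the $\mathcal{LS}$-tuple

### 2.1. The Liu-Singh-statistic as an average of signs

We work under the null hypothesis throughout. Thus $X_1,\dots,X_m,Y_1,\dots,Y_n$ are iid with distribution $P$ on a space $\Omega$. The empirical measures of the two samples are $\widehat P_m$ and $\widehat Q_n$. Let $D(x,H)\geqslant 0$ be the depth of $x\in\Omega$ with respect to a probability measure $H$. No geometric property of $D$ is used, and the depths and suprema below are taken to be measurable. We write $\|\cdot\|$ for the supremum norm on $\Omega$ and

$$
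\lambda=\frac1m+\frac1n=\frac{m+n}{mn},\qquad D_P=D(\cdot,P),\qquad \widehat D=D(\cdot,\widehat P_m).
$$

Furthermore, $\widehat D_i$ is the empirical depth of the $X$-sample without $X_i$, and $\widehat D_{12}$ is that of the $X$-sample without $X_1$ and $X_2$.

For $f:\Omega\to\mathbb R$ put

$$
s_{ij}(f)=\tfrac12\operatorname{sgn}\big(f(Y_j)-f(X_i)\big),\qquad \operatorname{sgn}(0)=0 .
$$

The $\mathcal{LS}$-statistic of [4], in which ties have weight $1/2$, and the centred Mann-Whitney statistic of the true depths are

$$
\mathcal{LS}(\widehat P_m,\widehat Q_n)=\frac12+\frac1{mn}\sum_{i=1}^m\sum_{j=1}^n s_{ij}(\widehat D),
\qquad
W=\frac1{mn}\sum_{i=1}^m\sum_{j=1}^n s_{ij}(D_P).
$$

Exchanging the roles of the two samples defines $\mathcal{LS}(\widehat Q_n,\widehat P_m)$ and turns $W$ into $-W$. The two $\mathcal{LS}$-statistics form the $\mathcal{LS}$-tuple.

### 2.2. Assumptions on the depths

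The following are the assumptions of [4, Section 2.3.1] in our notation. The exponent $\beta\in(1/2,1]$ is common to them.

**Assumption Asm₁.** *There is a constant $C$ with $\mathbb P(a\leqslant D_P(X_1)\leqslant b)\leqslant C(b-a)^\beta$ for all $0\leqslant a\leqslant b$.*

**Assumption Asm₂.** $\mathbb E\|\widehat D-D_P\|^{2\beta}=O(m^{-\beta})$.

**Assumption Asm₃.** *There are constants $C_{\det}>0$ and $m_0$ with $\|\widehat D-\widehat D_1\|\leqslant C_{\det}/m$ almost surely for all $m\geqslant m_0$.*

**Assumption Asm₄.** *For each $c>0$,*

$$
\mathbb E\left[\mathbb P\left(|\widehat D_1(Y_1)-\widehat D_1(X_1)|\leqslant \frac cm\,\middle|\,X_2,\dots,X_m\right)^2\right]=O(m^{-2\beta}).
$$

These are conditions on the pair $(D,P)$, so they apply equally to the $Y$-sample.

### 2.3. Joint asymptotic behaviour

The next two statements are Theorem 2.3 and Corollary 2.5 of [4], without the condition $m/(m+n)\to\tau\in(0,1)$ imposed there.

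**Theorem 2.1.** *Under Asm₁–Asm₄, as $\min(m,n)\to\infty$,*

$$
\sqrt{\frac{12mn}{m+n}}
\begin{pmatrix}\mathcal{LS}(\widehat P_m,\widehat Q_n)-\frac12\\[2pt] \mathcal{LS}(\widehat Q_n,\widehat P_m)-\frac12\end{pmatrix}
\xrightarrow{\mathcal D}
N\left(\begin{pmatrix}0\\0\end{pmatrix},\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\right). \tag{1}
$$

**Corollary 2.2.** *In the same situation,*

$$
\mathcal{LS}(\widehat P_m,\widehat Q_n)+\mathcal{LS}(\widehat Q_n,\widehat P_m)-1=O_P(\delta_{m,n}),
\qquad \delta_{m,n}=\lambda^{\min(\beta,\,(2+\beta)/4)} .
$$

### 2.4. A finite sample bound

For $k=1,2$, call the pair $(X_k,Y_k)$ *nearly tied* on the event

$$
T_k=\left\{|\widehat D_{12}(Y_k)-\widehat D_{12}(X_k)|\leqslant \frac{4C_{\det}}{m-1}\right\}.
$$

Only two probabilities matter, that of two simultaneous near ties and that of a ranking error:

$$
q_m=\mathbb P(T_1\cap T_2),\qquad r_m=\mathbb P\big(s_{11}(\widehat D_1)\neq s_{11}(D_P)\big).
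$$

Given $X_3,\dots,X_m$, the events $T_1$ and $T_2$ are independent and equally likely. Hence

$$
q_m=\mathbb E\left[\mathbb P(T_1\mid X_3,\dots,X_m)^2\right]\geqslant \mathbb P(T_1)^2. \tag{2}
$$

In particular, $q_m$ is the left-hand side of Asm₄ for sample size $m-1$ and $c=4C_{\det}$.

**Proposition 2.3.** *Under Asm₃ alone, for all $m>\max(m_0,2)$ and $n\geqslant2$,*

$$
\mathbb E\left|\mathcal{LS}(\widehat P_m,\widehat Q_n)-\frac12-W\right|\leqslant 2\sqrt{q_m}+\sqrt{\lambda\, r_m}.
$$

**Remark 2.4.** Proposition 2.3 takes the place of Lemma A.3 in [4]. There, the remainder is first split by integrating out the $Y$-sample. One part is handled by a conditional variance argument. The other is written in terms of an integrated kernel and split again, into a deletion error, a diagonal term and three mixed terms. Here, no sample is integrated out and no auxiliary kernel appears. One count of indices replaces both the conditional variance argument and the diagonal estimate, and the swap replaces the analysis of the mixed terms.

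## 3. On the role of the assumptions

Asm₁ and Asm₂ enter the bound of Proposition 2.3 only through $r_m$, and the limit distribution needs no more than $r_m\to0$.

**Theorem 3.1.** *Suppose that $D_P(X_1)$ has a continuous distribution function, that $\widehat D(Y_1)\to D_P(Y_1)$ in probability, that Asm₃ holds and that $q_m=o(1/m)$. Then (1) holds as $\min(m,n)\to\infty$.*

It was already observed in [4, Section 2.3.1] that the order $o(1/m)$ in Asm₄ suffices if Asm₁ and Asm₂ hold for some $\beta>0$. The univariate simplicial depth

$$
D_S(x,\widehat P_m)=\binom m2^{-1}\sum_{i<j}\mathbb 1_{\{\min(X_i,X_j)\leqslant x\leqslant\max(X_i,X_j)\}}
$$

has Hölder exponent only $1/2$ and is treated by a separate computation in [4, Theorem 2.7]. The next result recovers the limit distribution in that theorem, though not the rate it gives for the sum.

**Proposition 3.2.** *For every continuous distribution $P$ on $\mathbb R$, the depth $D_S$ satisfies the assumptions of Theorem 3.1, with $\sqrt{q_m}=O(\log(m)/m)$.*

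In contrast, Asm₃ cannot simply be dropped.

**Example 3.3.** Let $P=U(0,1)$, with distribution function $F$, and let

$$
D(x,H)=\tfrac12\Big(F(x)+\sqrt{H(\{x\})}\Big),\qquad x\in\mathbb R .
$$

Then Asm₁, Asm₂ and Asm₄ hold with $\beta=1$, and so do the regularity conditions of [12, Theorem 1] and [3, Theorem 1]. Nevertheless, for $m=n$ the first coordinate in (1) converges in distribution to $N(-\sqrt6,1)$.

This $D$ is artificial, but general ordering functions are expressly admitted in [12, Remark 2]. It shows that the argument of [12] cannot be completed from its stated conditions alone, even under the null hypothesis.

## 4. Discussion and outlook

Under the null hypothesis, the effect of estimating a stable depth is governed by the two probabilities $q_m$ and $r_m$. Consistency of the depth takes care of $r_m$, so the work in applications lies in bounding $q_m$. As in [4], we do not verify such a bound for the integrated depths or the $h$-depth.

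The swap requires both samples to have the same distribution and gives no information under fixed alternatives. Moreover, particular depths can have a faster rate than $\delta_{m,n}$, as [4, Theorem 2.6] shows for the univariate Tukey depth. Our argument does not recover these second-order results.

## Appendix A: Proofs of Section 2

By the triangle inequality, for any $f,g:\Omega\to\mathbb R$,

$$
|f(Y_j)-f(X_i)|>2\|f-g\|\quad\Longrightarrow\quad s_{ij}(g)=s_{ij}(f)\neq0. \tag{3}
$$

By *relabelling* we mean permuting the observations within each sample, which leaves their joint distribution unchanged.

### A.1. Proof of Proposition 2.3

By Asm₃ for the sizes $m$ and $m-1$ and by relabelling, each of $\widehat D,\widehat D_1,\widehat D_2$ is almost surely within $2C_{\det}/(m-1)$ of $\widehat D_{12}$. So (3) gives, for $k=1,2$,

$$
s_{kk}(\widehat D)=s_{kk}(\widehat D_k)=s_{kk}(\widehat D_{12})\neq0\qquad\text{almost surely on }T_k^c. \tag{4}
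$$

Define the *ranking errors* $e_{ij}=s_{ij}(\widehat D_i)-s_{ij}(D_P)\in[-1,1]$ and let $\bar e$ be their average. Then

$$
\mathcal{LS}(\widehat P_m,\widehat Q_n)-\frac12-W=\frac1{mn}\sum_{i,j}\big(s_{ij}(\widehat D)-s_{ij}(\widehat D_i)\big)+\bar e .
$$

By relabelling, (4) and (2), each summand on the right has expected absolute value at most $\mathbb P(T_1)\leqslant\sqrt{q_m}$. It therefore suffices to prove

$$
\mathbb E(\bar e^{\,2})\leqslant q_m+\lambda r_m , \tag{5}
$$

since this implies $\mathbb E|\bar e|\leqslant\sqrt{q_m}+\sqrt{\lambda r_m}$.

*The swap.* For $k=1,2$, swapping $X_k$ with $Y_k$ preserves the joint distribution of the data and both events $T_1$ and $T_2$. It turns $e_{kk}$ into $-e_{kk}$, because $\widehat D_k$ involves neither $X_k$ nor $Y_k$.

On $T_1^c$, (4) shows that $e_{11}$ almost surely equals $s_{11}(\widehat D_{12})-s_{11}(D_P)$, which does not involve the second pair. Swapping the second pair thus reverses the sign of $e_{11}e_{22}\mathbb 1_{T_1^c}$, so this variable has mean zero. In the same way, $e_{22}$ does not involve the first pair on $T_2^c$, and swapping the first pair shows that $e_{11}e_{22}\mathbb 1_{T_1\cap T_2^c}$ has mean zero. Consequently,

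$$
\mathbb E(e_{11}e_{22})=\mathbb E\big(e_{11}e_{22}\mathbb 1_{T_1\cap T_2}\big)\leqslant q_m .
$$

*The count.* The square $\bar e^{\,2}$ is the average of all products $e_{ij}e_{i'j'}$. If $i\neq i'$ and $j\neq j'$, then by relabelling the product has mean $\mathbb E(e_{11}e_{22})\leqslant q_m$. The other products form a fraction of at most $1/m+1/n=\lambda$, and each has mean at most $\mathbb P(e_{ij}\neq0)=r_m$. This proves (5). □

### A.2. Proof of Theorem 2.1 and Corollary 2.2

The following lemma is the classical limit theorem of Mann and Whitney [7]. For completeness we include the standard proof by Hoeffding's projection [5].

**Lemma A.1.** *If $D_P(X_1)$ has a continuous distribution function $G$, then $\sqrt{12/\lambda}\,W\xrightarrow{\mathcal D}N(0,1)$ as $\min(m,n)\to\infty$.*

*Proof.* The variables $U_i=G(D_P(X_i))-\frac12$ and $V_j=G(D_P(Y_j))-\frac12$ are iid uniform on $(-\frac12,\frac12)$, and $s_{ij}(D_P)=\frac12\operatorname{sgn}(V_j-U_i)$ almost surely. The differences $s_{ij}(D_P)-(V_j-U_i)$ are bounded and have conditional mean zero given $U_i$, and also given $V_j$. Hence they are centred and uncorrelated, and

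$$
W=\bar V-\bar U+O_P\big((mn)^{-1/2}\big)=\bar V-\bar U+o_P(\sqrt\lambda).
$$

Finally, $\sqrt{12/\lambda}\,(\bar V-\bar U)$ has variance one and is a sum of independent centred terms, each bounded by $\sqrt{3\lambda}\to0$. Lindeberg's theorem applies. □

*Proof of Theorem 2.1 and Corollary 2.2.* By (2) and Asm₄ we have $q_m=O(m^{-2\beta})$. Next, use (3), then Asm₁ for $Y_1$ given the $X$-sample, and then the Cauchy-Schwarz inequality with Asm₂:

$$
r_m\leqslant\mathbb P\big(|D_P(Y_1)-D_P(X_1)|\leqslant2\|\widehat D_1-D_P\|\big)
\leqslant 4^\beta C\,\mathbb E\|\widehat D_1-D_P\|^\beta=O(m^{-\beta/2}).
$$

As $1/m\leqslant\lambda$, the bound in Proposition 2.3 is $O(\lambda^\beta+\lambda^{(2+\beta)/4})=O(\delta_{m,n})$. The same holds with the samples exchanged. By Markov's inequality,

$$
\mathcal{LS}(\widehat P_m,\widehat Q_n)-\tfrac12=W+O_P(\delta_{m,n}),\qquad
\mathcal{LS}(\widehat Q_n,\widehat P_m)-\tfrac12=-W+O_P(\delta_{m,n}). \tag{6}
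$$

Adding the two relations gives the corollary. Since $\beta>1/2$, we have $\delta_{m,n}=o(\sqrt\lambda)$. The theorem now follows from (6), Lemma A.1 (applicable by Asm₁) and Slutsky's lemma. □

**Remark A.2.** The original statistic of Liu and Singh gives ties the weight one. It exceeds $\mathcal{LS}(\widehat P_m,\widehat Q_n)$ by half the fraction of pairs with $s_{ij}(\widehat D)=0$. By (4) and (2), this excess has mean at most $\sqrt{q_m}/2$. Hence Theorem 2.1, Corollary 2.2 and Theorem 3.1 also hold for the original statistic, with no further condition on ties.

## Appendix B: Proofs of Section 3

*Proof of Theorem 3.1.* Both $X_1$ and $Y_1$ have distribution $P$ and are independent of $\widehat D_1$. So, for each $\varepsilon>0$,

$$
r_m\leqslant\mathbb P\big(|D_P(Y_1)-D_P(X_1)|\leqslant2\varepsilon\big)+2\,\mathbb P\big(|\widehat D_1(Y_1)-D_P(Y_1)|>\varepsilon\big).
$$

Letting first $m\to\infty$ and then $\varepsilon\to0$ gives $r_m\to0$. By Proposition 2.3, (6) holds with remainders $o_P(\sqrt\lambda)$, and Lemma A.1 completes the proof. □

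*Proof of Proposition 3.2.* Let $F$ and $\widehat F_m$ be the distribution functions of $P$ and $\widehat P_m$. Here $D_P=2F(1-F)$, so $D_P(X_1)$ is continuously distributed. Almost surely,

$$
\widehat D(Y_1)=\frac{2m}{m-1}\widehat F_m(Y_1)\big(1-\widehat F_m(Y_1)\big)\longrightarrow D_P(Y_1).
$$

A fraction $2/m$ of the indicators defining $\widehat D$ involves $X_1$, so Asm₃ holds with $C_{\det}=2$.

The $k=m-2$ points $X_3,\dots,X_m$ cut the line into gaps with $P$-masses $\pi_0,\dots,\pi_k$, numbered from left to right. Each mass is a uniform spacing with distribution $\mathrm{Beta}(1,k)$, so $\mathbb E\pi_a^4\leqslant24/k^4$. On gap $a$, the function $\widehat D_{12}$ equals $a(k-a)/\binom k2$. If $X_1$ and $Y_1$ fall into gaps $a$ and $b$, then $T_1$ requires

$$
|a-b|\,|k-a-b|\leqslant\frac{8}{k+1}\binom k2\leqslant4k .
$$

Let $S$ be the set of pairs with $|a-b|\,|k-a-b|\leqslant 4k$. The map $(a,b)\mapsto(a-b,k-a-b)$ is injective, and only $O(k\log k)$ integer points $(u,v)\in[-k,k]^2$ satisfy $|uv|\leqslant4k$. By (2) and the inequalities of Minkowski and Cauchy-Schwarz,

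$$
\sqrt{q_m}\leqslant\sum_{(a,b)\in S}\big(\mathbb E\,\pi_a^2\pi_b^2\big)^{1/2}\leqslant|S|\,\frac{\sqrt{24}}{k^2}=O\left(\frac{\log m}{m}\right). \qquad\square
$$

*Proof of the claims in Example 3.3.* We have $D_P=F/2$ and, almost surely, $\|\widehat D-D_P\|=1/(2\sqrt m)$. This gives Asm₁ and Asm₂, as well as conditions A1–A3 of [12] and [3]. An empirical depth agrees with $D_P$ outside the sample from which it is computed. Hence the conditional probability in Asm₄ is at most $4c/m$. For the same reason the empirical depth of a new observation has no atoms given the sample, so condition A4 of [12] and [3] holds trivially.

Now let $m=n$. Since $\widehat D(X_i)=(X_i+m^{-1/2})/2$ and $\widehat D(Y_j)=Y_j/2$ almost surely,

$$
\mathcal{LS}(\widehat P_m,\widehat Q_m)-\frac12=W-Z,\qquad Z=\frac1{m^2}\sum_{i,j}\mathbb 1_{\{0<Y_j-X_i\leqslant m^{-1/2}\}} .
$$

Here $\mathbb EZ=m^{-1/2}-1/(2m)$. Summands with no common observation are independent, so $\operatorname{Var}Z\leqslant2m^{-3/2}$. Thus $\sqrt{6m}\,Z\to\sqrt6$ in probability, while $\sqrt{6m}\,W\xrightarrow{\mathcal D}N(0,1)$ by Lemma A.1. Ties have probability zero, so the original Liu-Singh-statistic has the same limit. □
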